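\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\un}{\mathbf{1}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Fluctuations of a one-dimensional infection front:\\
a short proof without renewal times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Kesten--Sidoravicius infection model on $\Z$, in which a
Poisson field of particles perform independent symmetric random walks, and red
particles infect the blue particles they meet. When both colors jump at the same
rate, B\'erard and Ram\'irez proved a functional central limit theorem for the
rightmost red particle. Their proof builds a renewal structure on top of the
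multi-scale ballisticity estimate of Kesten and Sidoravicius. We give a short
self-contained proof that uses neither. By monotonicity, an increment of the
front lies, up to a small error, between two copies of the front that are
independent of the past. This makes the front close to a sum of independent
random variables. The argument needs only a crude superdiffusive lower bound,
and it yields the law of large numbers and the positivity of the speed as
by-products. It also covers the remanent model, in which red particles may jump
faster than blue ones.
\end{abstract}

\section{Introduction}

Place on the sites of $\Z$ independent Poisson numbers of particles, with mean
$\rho>0$. Color red the particles on the sites $x\le0$, and color the others
blue. The particles perform independent continuous-time simple symmetric random
walks, with total jump rate $D_R$ when red and $D_B$ when blue. A blue particle
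becomes red as soon as it shares a site with a red one. The \emph{front} $r_t$
is the position of the rightmost red particle at time $t$.

Systems of this kind serve in physics as microscopic models of
reaction--diffusion fronts; see the review \cite{Pan}. The mathematical results
closest to this paper concern two cases.
\begin{itemize}
\item $D_R>D_B=0$, the \emph{frog model}. Comets, Quastel and Ram\'irez
\cite{CQR} obtained a central limit theorem by means of regeneration times.
\item $D_R=D_B>0$, the \emph{single-rate KS infection model}. Kesten and
Sidoravicius proved by multi-scale renormalization that the front is ballistic
\cite{KS1}, and then that it obeys a law of large numbers \cite{KS2}. B\'erard
and Ram\'irez \cite{BR} proved the central limit theorem.
\end{itemize}
Ballisticity was later reproved in discrete time by Blondel et al.\
\cite{BHSST}, and linear growth was established for all $D_R,D_B>0$ by Dauvergne
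and Sly \cite{DS}. Both proofs involve many scales. We know of no other proof of
the central limit theorem of \cite{BR}.

Our purpose is to give a short proof of the following statement. It is Theorem~1
of \cite{BR}, together with the law of large numbers of \cite{KS2} in dimension
one.

\begin{theorem}\label{t:main}
For the single-rate KS infection model with any $\rho>0$, there are constants
$v,\sigma\in(0,\infty)$ such that $r_t/t\to v$ a.s.\ and, as $\varepsilon\to0$,
the process
\[
B^\varepsilon_t:=\varepsilon^{1/2}\bigl(r_{t/\varepsilon}-vt/\varepsilon\bigr),
\qquad t\ge0,
\]
converges in law on the Skorohod space to a Brownian motion with variance
$\sigma^2$.
\end{theorem}

In the \emph{remanent} KS infection model of \cite{BR}, the front is the
rightmost site reached so far by the infection, and a blue particle turns red as
soon as it is at or to the left of the front. Our proof also gives Theorems~2
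and~3 of \cite{BR}, which we state together.

\begin{theorem}\label{t:rem}
The conclusions of Theorem~\ref{t:main} hold for the remanent KS infection model
with $0<D_B\le D_R$.
\end{theorem}

The proof in \cite{BR} looks for random times at which the front starts afresh
exactly, and most of the work goes into the tails of these times. We restart the
front at \emph{deterministic} times instead, and accept an error $n^\eta$ on the
time scale $n$, with $\eta$ small. Shortly after a given time $t$, we launch two
new fronts, one just behind the true front and one just ahead of it. They
enclose it from then on. They also outrun every particle met before time $t$, so
each of them is essentially a copy of the front that is independent of the past.

The two new fronts may drift far apart, and we never try to show that they are
close. What matters is that their displacements have the \emph{same law}. The
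conditional law of the true increment is then squeezed between two small
translates of this law, and a quantile coupling replaces the increments by
independent variables (Theorem~\ref{t:indep}). The invariance principle follows
from the classical central limit theorem.

To outrun the particles, the front only has to be superdiffusive, which takes a
few lines to prove. No ballisticity estimate is needed. On the contrary,
ballisticity follows, since a superdiffusive front with diffusive fluctuations
has positive speed. Finally, if $\sigma$ were zero, then $r_n$ would be so
concentrated that it would detect a change in the jump rate too small to be
detected.

Several ingredients come from earlier work. The Poisson structure of the
particles not yet met by the front is used in \cite[Proposition~5]{BR}, and in
the form of stopping sets in \cite{Sly,DS}. That a second particle near the
front creates a drift is the starting point of \cite{KS1}, where a slightly
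sublinear lower bound is also announced for general rates. A one-sided
comparison with independent copies underlies \cite{KS2}. In \cite{ABHS}, a law
of large numbers is obtained without regeneration for walks that outrun their
environment. Deducing a central limit theorem from approximate additivity is a
known scheme (see, e.g., \cite{MS}), as are the approximation of dependent blocks
by independent ones \cite{BP} and the use of a small change of parameter to
bound fluctuations from below \cite{Cha}. The new points are the two-sided
comparison, its combination with a merely superdiffusive bound, and the argument
for $\sigma>0$.

No result from these papers is assumed. Besides basic properties of Poisson
processes, we use only the Doob and Marcinkiewicz--Zygmund inequalities,
Lyapunov's central limit theorem and Kolmogorov's tightness criterion. We do not
recover the renewal structure of \cite{BR}, nor the convergence of the
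environment seen from the front that is mentioned there.

Section~\ref{s:construction} constructs the single-rate process.
Section~\ref{s:indep} proves the approximation by independent increments and
derives the invariance principle. Two estimates are postponed to
Section~\ref{s:estimates}: the a priori bounds on the front, and $\sigma>0$.
Section~\ref{s:extension} treats the remanent model.

\section{Construction of the single-rate process}\label{s:construction}

\subsection{Reference probability}

After a linear change of time, we may assume that $D_R=D_B=2$. We identify a
particle with its path, a c\`adl\`ag function $w:[0,\infty)\to\Z$ with jumps
$\pm1$. A \emph{configuration} is a set of paths such that no two jump at the
same time, and only finitely many visit any bounded space--time region.

Under $\P$, the set $\Psi$ of all particle paths is a.s.\ a configuration. It is
a Poisson point process with intensity $\rho\sum_xP_x$, where $P_x$ is the law
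of the walk started at $x$. The counting measure on $\Z$ is invariant for the
walk, so the law of $\Psi$ is invariant under the shifts
$w\mapsto w(s+\cdot)-x$.

\subsection{Infection dynamics}

Let $\psi$ be a configuration, $x\in\Z$ and $s\in\N=\{0,1,\ldots\}$. Start an
infection at time $s$ by coloring red the particles in $(-\infty,x]$, and call
its front $(r^{x,s}_u(\psi))_{u\ge s}$. Paths cannot cross without meeting, so
the red particles at time $u$ are exactly those in $(-\infty,r^{x,s}_u]$. The
front therefore obeys the following rule.
\begin{itemize}
\item[(F)] It starts at the rightmost site of $(-\infty,x]$ occupied at time
$s$. It steps right when a particle jumps from its site to the right. It steps
left when a particle that is alone on its site jumps to the left.
\end{itemize}
We omit $\psi$ when $\psi=\Psi$, and we write $r=r^{0,0}$.
Lemma~\ref{l:crude} below shows that there is a.s.\ no explosion. By shift
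invariance, $r^{x,s}_{s+\cdot}-x$ has the law of $r$.

\begin{lemma}\label{l:basic}
Let $f=r^{x,s}(\psi)$.
\begin{enumerate}
\item[(a)] \emph{Monotonicity.} If $t\ge s$ is an integer and
$y\le f_t\le y'$, then $r^{y,t}(\psi)\le f\le r^{y',t}(\psi)$ on $[t,\infty)$.
\item[(b)] \emph{Locality.} Let $\psi'$ be another configuration. Suppose that
each $w$ in the symmetric difference $\psi\triangle\psi'$ satisfies
$w(s)\notin[f_s,x]$ and $w(u)\ne f_u$ for all $u\in[s,T]$. Then
$r^{x,s}(\psi')=f$ on $[s,T]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the three sets of red particles are nested at time $t$, and the
infection preserves inclusion. In (b), the two fronts start at the same site. As
long as they agree, they see the same particles on their site, so by (F) they
make the same steps.
\end{proof}

\section{Approximation by independent increments}\label{s:indep}

\subsection{Definition of regular configurations}

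Fix $\eta\in(0,1/10]$. Constants $C$ may depend on $\eta$ and on the parameters
of the model, and may change from line to line. We write $\|\cdot\|_p$ for the
norm of $L^p(\P)$. For a large integer $n$, set
\[
m:=\lceil n^{\eta/40}\rceil,\qquad \alpha:=m^{-3},\qquad d:=m^{10}.
\]
An event holds \emph{with overwhelming probability} (w.o.p.) if its complement
has probability $O(n^{-K})$ for every $K$, or equivalently $O(m^{-K})$ for every
$K$.

We call a configuration \emph{regular} (at scale $n$) if its particles are slow
and its fronts are fast, in the following sense.
\begin{itemize}
\item[(R1)] Every path $w$ that visits $[-n^3,n^3]$ by time $2n$ satisfies
\[
|w(u)-w(t)|\le d+\alpha(u-t),\qquad 0\le t\le u\le 2n.
\]
\item[(R2)] Every front $f=r^{x,s}$ with $|x|\le n^2$ and $s\le2n$ satisfies
$|f_s-x|\le d$ and
\[
2\alpha(u-t)-d\le f_u-f_t\le d^2(1+u-t),\qquad s\le t\le u\le 2n.
\]
\end{itemize}
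For large $n$, the fronts in (R2) stay in $[-n^3,n^3]$ up to time $2n$. The
next proposition is proved in Section~\ref{ss:regular}.

\begin{prop}\label{p:regular}
The configuration $\Psi$ is regular w.o.p.
\end{prop}

In particular, $\P(\sup_{u\le k}|r_u|>k^2)=O(k^{-K})$ for every $K$. Using this
for all $k\ge n$, we get
\begin{equation}\label{e:moments}
\Bigl\|\sup_{u\le n}|r_u|\Bigr\|_8\le Cn^2,\qquad n\ge1.
\end{equation}

\subsection{Key properties of the increments}

\begin{theorem}\label{t:indep}
There is a constant $C$ with the following property. For all integers
$0=t_0<t_1<\cdots<t_k\le n$, one can construct, on an enlarged probability
space, independent random variables $X_1,\ldots,X_k$ such that $X_i$ has the law
of $r_{t_i-t_{i-1}}$ and
\[
\|r_{t_i}-r_{t_{i-1}}-X_i\|_4\le Cn^\eta,\qquad 1\le i\le k.
\]
\end{theorem}

Theorem~\ref{t:main} is the combination of the next two statements.

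\begin{prop}\label{p:clt}
There are constants $v\in(0,\infty)$ and $\sigma\in[0,\infty)$ such that
\begin{equation}\label{e:meanvar}
\E r_n=vn+O(n^\eta),\qquad
\sqrt{\operatorname{Var}r_n}=\sigma\sqrt n+O(n^\eta).
\end{equation}
Moreover, $r_t/t\to v$ a.s., and $B^\varepsilon$ converges in law to $\sigma$
times a standard Brownian motion.
\end{prop}

\begin{prop}\label{p:sigma}
One has $\sigma>0$.
\end{prop}

We prove Theorem~\ref{t:indep} and Proposition~\ref{p:clt} in this section, and
Proposition~\ref{p:sigma} in Section~\ref{ss:sigma}.

\subsection{Two-sided comparison: Proof of Theorem~\ref{t:indep}}
\label{ss:sandwich}

By \eqref{e:moments}, we may assume that $n$ is large. In Steps 1 and 2 we fix
$t,s\in\N$ with $t+s\le n$, and we study the increment $\Delta:=r_{t+s}-r_t$.

\subsubsection{Step 1: Resampling the particles met before time $t$}

Let $\bar r_u:=\max(0,\sup_{z\le u}r_z)$, and summarize the past by the discrete
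random variable $Q:=(r_j,\bar r_j)_{j=0,\ldots,t}$. For each possible value
$q=(q_j,\bar q_j)_j$ of $Q$, define the set of paths
\[
A_q:=\{w:\ w(z)\le\bar q_{\lceil z\rceil}\text{ for some }z\in[0,t]\}.
\]
Suppose that $Q$ takes the value $q$ in one of the two configurations $\Psi$ and
$\Psi\cap A_q$. The paths outside $A_q$ start to the right of $0$, and stay
strictly to the right of the front of that configuration up to time $t$. By
locality, $Q$ takes the value $q$ in the other configuration too. Hence the
event $\{Q=q\}$ is determined by $\Psi\cap A_q$.

Let $\widetilde\Psi$ be an independent copy of $\Psi$, and put
\[
\Psi':=(\Psi\setminus A_Q)\cup(\widetilde\Psi\cap A_Q).
\]
For fixed $q$, the process $(\Psi\setminus A_q)\cup(\widetilde\Psi\cap A_q)$ has
the law of $\Psi$ and is independent of $\Psi\cap A_q$. Therefore $\Psi'$ has
the law of $\Psi$ and is independent of $Q$.

\subsubsection{Step 2: Two new fronts}

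Let $\ell:=10d/\alpha$ and $L:=2d^2\ell$. These are integers, and
$L=20m^{33}\le n^\eta$. Define
\[
t':=t+\ell,\qquad y^-:=r_t+19d,\qquad y^+:=r_t+L,\qquad
X^\pm:=r^{y^\pm,t'}_{t'+s}(\Psi')-y^\pm .
\]
Since $y^\pm$ are functions of $Q$, Step~1 and shift invariance show that
\begin{equation}\label{e:law}
\text{each of $X^-$ and $X^+$ is independent of $Q$ and has the law of $r_s$.}
\end{equation}
We claim that, if $\Psi$ and $\widetilde\Psi$ are regular, then
\begin{equation}\label{e:sandwich}
X^--L\le\Delta\le X^++L.
\end{equation}

Write $f^\pm:=r^{y^\pm,t'}(\Psi)$. By (R2), we have $|y^\pm|\le n^2$ and
$y^-\le r_{t'}\le y^+-3d$. So, by monotonicity,
\begin{equation}\label{e:enclose}
f^-\le r\le f^+\quad\text{on }[t',2n].
\end{equation}
Next we check that the resampling does not affect $f^\pm$. By (R2) and
$\alpha\ell=10d$,
\begin{equation}\label{e:fast}
f^\pm_u\ge y^--2d+2\alpha(u-t')\ge r_t+7d+\alpha(u-t),\qquad t'\le u\le2n.
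\end{equation}
Let $w\in\Psi\triangle\Psi'$. We may assume that $w$ visits $[-n^3,n^3]$ by time
$2n$, since otherwise it satisfies the condition of Lemma~\ref{l:basic}(b)
trivially. As $w\in A_Q$, there is $z\le t$ with
$w(z)\le\bar r_{\lceil z\rceil}$. By (R2), we have
$\bar r_j\le r_t+2d-\alpha(t-j)$ for all $j\le t$. Then (R1) gives
\begin{equation}\label{e:slow}
w(u)\le\bar r_{\lceil z\rceil}+d+\alpha(u-z)\le r_t+4d+\alpha(u-t),
\qquad t\le u\le2n.
\end{equation}
By \eqref{e:fast}, \eqref{e:slow} and locality, $f^\pm=r^{y^\pm,t'}(\Psi')$ on
$[t',2n]$. Thus \eqref{e:enclose} yields $X^-\le r_{t'+s}-r_t\le X^++L$.
Finally, $0\le r_{t'+s}-r_{t+s}\le L$ by (R2), and \eqref{e:sandwich} follows.

On the event that $\Psi$ or $\widetilde\Psi$ is not regular, we use
\eqref{e:moments}, Proposition~\ref{p:regular} and the Cauchy--Schwarz
inequality. We obtain, uniformly in $t$ and $s$,
\begin{equation}\label{e:onesided}
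\E(\Delta-X^+)_+^4+\E(X^--\Delta)_+^4\le Cn^{4\eta}.
\end{equation}

\subsubsection{Step 3: Quantile coupling}

The quantile coupling of two distribution functions $F$ and $G$ is the pair
$(F^{-1}(U),G^{-1}(U))$, with $U$ uniform on $(0,1)$. Among all couplings
$(A,B)$ of $F$ and $G$, it minimizes $\E(A-B)_+^4$, and by symmetry also
$\E(B-A)_+^4$. This is classical \cite{CSS}. Indeed,
\[
\E(A-B)_+^4=12\iint_{y<x}(x-y)^2\,\P(B\le y,\ A>x)\,dx\,dy,
\]
and the probability is at least $(G(y)-F(x))_+$, with equality for the quantile
coupling.

Now let $\Delta_i:=r_{t_i}-r_{t_{i-1}}$ and $H_i:=(r_0,r_1,\ldots,r_{t_{i-1}})$.
Let $F_i$ be the conditional distribution function of $\Delta_i$ given $H_i$,
and let $G_i$ be the distribution function of $r_{t_i-t_{i-1}}$. Take i.i.d.\
uniform variables $V_i$ on $(0,1)$, independent of everything else, and set
\[
U_i:=(1-V_i)F_i(\Delta_i-1)+V_iF_i(\Delta_i),\qquad X_i:=G_i^{-1}(U_i).
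\]
Given $(H_i,V_1,\ldots,V_{i-1})$, which determines $U_1,\ldots,U_{i-1}$, the
variable $U_i$ is uniform. So the $X_i$ are independent and have the required
laws.

Since $\Delta_i=F_i^{-1}(U_i)$, the pair $(\Delta_i,X_i)$ is, given $H_i$, the
quantile coupling of $F_i$ and $G_i$. Apply Step~2 with $t=t_{i-1}$ and
$s=t_i-t_{i-1}$. By \eqref{e:law}, the pairs $(\Delta_i,X^+)$ and
$(\Delta_i,X^-)$ are, given $H_i$, two other couplings of $F_i$ and $G_i$. Hence
\[
\E(\Delta_i-X_i)_+^4\le\E(\Delta_i-X^+)_+^4,\qquad
\E(X_i-\Delta_i)_+^4\le\E(X^--\Delta_i)_+^4.
\]
Adding these and using \eqref{e:onesided} proves Theorem~\ref{t:indep}.\qed

\subsection{Invariance principle: Proof of Proposition~\ref{p:clt}}
\label{ss:clt}

This proof uses only Theorem~\ref{t:indep} and the fact that $r$ satisfies the
bounds of (R2) w.o.p.

\subsubsection{Step 1: Moments}

By Theorem~\ref{t:indep} and $\|r_0\|_4<\infty$, for all integers $s,t\ge1$
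there are independent copies $X_1$ of $r_s$ and $X_2$ of $r_t$ such that
\begin{equation}\label{e:additive}
\|r_{s+t}-X_1-X_2\|_4\le C(s+t)^\eta.
\end{equation}
Let $Y_n:=r_n-\E r_n$. Take either $p=1$ and $a_n=\E r_n$, or $p=2$ and
$a_n=\|Y_n\|_2$. In both cases, \eqref{e:additive} gives
\[
\bigl|a_{s+t}-(a_s^p+a_t^p)^{1/p}\bigr|\le C(s+t)^\eta.
\]
We use the doubling argument of Hyers \cite{Hy}. Taking $s=t$ and summing a
geometric series, we see that $g(n):=\lim_j2^{-j/p}a_{2^jn}$ exists, and that
$|g(n)-a_n|\le Cn^\eta$. Replacing $(s,t)$ by $(2^js,2^jt)$ and letting
$j\to\infty$ shows that $g^p$ is additive. So $g(n)=g(1)n^{1/p}$, which proves
\eqref{e:meanvar} for some real $v$ and some $\sigma\ge0$.

By \eqref{e:meanvar}, $\|r_n-vn\|_2\le C\sqrt n$. By (R2), on the other hand,
$r_n\ge2\alpha n-2d\ge n^{3/4}$ w.o.p. Hence $v>0$.

Let $M_j:=\max_{1\le n\le2^j}\|Y_n\|_4$. The centered fourth moment of $X_1+X_2$
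is $\E Y_s^4+\E Y_t^4+6\,\E Y_s^2\,\E Y_t^2$. So \eqref{e:additive} gives
\[
M_{j+1}\le(2M_j^4+C4^j)^{1/4}+C2^{j\eta}\le2^{1/4}M_j+C2^{j/2}.
\]
It follows that $M_j\le C2^{j/2}$, and therefore
\begin{equation}\label{e:fourth}
\|r_n-vn\|_4\le C\sqrt n,\qquad n\ge1.
\end{equation}
The law of large numbers follows from the Borel--Cantelli lemma, using
\eqref{e:fourth} at integer times and (R2) in between.

\subsubsection{Step 2: Finite-dimensional distributions}

Apply Theorem~\ref{t:indep} to a division of $[0,n]$ into
$k=\lfloor n^{1/4}\rfloor$ intervals whose lengths differ by at most one. Then
\[
\Bigl\|Y_n-\sum_{i=1}^k(X_i-\E X_i)\Bigr\|_4\le Cn^{1/4+\eta}=o(\sqrt n).
\]
The variances of the $X_i$ add up to $\sigma^2n+o(n)$, and their centered fourth
moments add up to $O(n^2/k)$. By Lyapunov's theorem (or Chebyshev's inequality
if $\sigma=0$), $(r_n-vn)/\sqrt n$ converges in law to
$\mathcal N(0,\sigma^2)$.

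Now fix $0<u_1<\cdots<u_k$, and apply Theorem~\ref{t:indep} with
$t_i=\lfloor u_i/\varepsilon\rfloor$ and $n=t_k$. The rounding is negligible by
(R2). So the increments of $B^\varepsilon$ converge jointly to independent
centered Gaussian variables with variances $\sigma^2(u_i-u_{i-1})$, where
$u_0=0$.

\subsubsection{Step 3: Tightness}

Fix $T>0$, and let $n:=\lceil2T/\varepsilon\rceil$ and $Z_t:=r_t-vt$. For
integers $t<u\le n$ with $u-t\ge n^{1/4}$, Theorem~\ref{t:indep} and
\eqref{e:fourth} give
\[
\|Z_u-Z_t\|_4\le C\sqrt{u-t}+Cn^\eta\le C\sqrt{u-t}.
\]
Let $\widetilde Z$ interpolate $Z$ linearly between the multiples of
$\lceil n^{1/4}\rceil$. Then $\E|\widetilde Z_u-\widetilde Z_t|^4\le C(u-t)^2$
for all real $0\le t\le u\le n/2$. By Kolmogorov's criterion, the processes
$(\varepsilon^{1/2}\widetilde Z_{t/\varepsilon})_{t\le T}$ are tight in
$C([0,T])$. By (R2), $\sup_{t\le n/2}|Z_t-\widetilde Z_t|\le Cn^{1/4+\eta}$
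w.o.p., and this is $o(\sqrt n)$. Together with Step~2, this proves
Proposition~\ref{p:clt}.\qed

\section{Estimates}\label{s:estimates}

\subsection{A priori bounds: Proof of Proposition~\ref{p:regular}}
\label{ss:regular}

We need one estimate on the particles and two on the front. Recall the
Marcinkiewicz--Zygmund inequality: for $p\ge2$ and i.i.d.\ centered $\xi_i$, one
has $\|\xi_1+\cdots+\xi_k\|_p\le C_p\sqrt k\,\|\xi_1\|_p$. With Doob's
inequality, it gives $\|\sup_{u\le k}|w(u)-w(0)|\|_p\le C_p\sqrt k$ for a single
walk and $k\ge1$.

\begin{lemma}\label{l:walks}
Fix $A\ge1$. W.o.p., every $w\in\Psi$ that visits $[-n^3,n^3]$ by time $An$
satisfies $|w(u)-w(t)|\le m\sqrt{1+u-t}$ for $0\le t\le u\le An$.
\end{lemma}

\begin{proof}
A path satisfies this bound if
$\sup_{u\in[j,k]}|w(u)-w(j)|\le\frac m4\sqrt{k-j}$ for all integers
$0\le j<k\le An+1$. Each of these conditions fails with probability at most
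$C_pm^{-p}$. So the expected number of offending paths started in $[-2n^3,2n^3]$
is $O(n^5m^{-p})$ for every $p$. A path started at $x$ with $|x|>2n^3$ needs
$|x|/2$ jumps to reach $[-n^3,n^3]$. By the Poisson tail bound, the expected
number of paths that do so by time $An$ is $O(e^{-n})$.
\end{proof}

\begin{lemma}\label{l:crude}
Fix $T>0$. The front a.s.\ does not explode by time $T$, and
$\sup_{u\le T}|r_u|\le m$ w.o.p.
\end{lemma}

\begin{proof}
The variable $-r_0$ is geometric, and the front stays at or to the right of a
particle started at $r_0$. This gives the lower bound.

The running maximum $\bar r$ increases only when a particle jumps to the right
from the site $\bar r$. Stop $\bar r$ when it reaches $m$, or when some site of
$[0,m]$ holds more than $\sqrt m$ particles. The stopped process has jump rate
at most $\sqrt m$, so its value at time $T$ is stochastically dominated by a
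Poisson variable with mean $T\sqrt m$, and is less than $m$ w.o.p. The number of
paths that visit a given site by time $T$ is Poisson with mean at most
$\rho(1+2T)$. So w.o.p.\ no site of $[0,m]$ holds more than $\sqrt m$ particles
by time $T$. This gives the upper bound.

A front confined to a bounded region makes finitely many steps, so there is no
explosion.
\end{proof}

The next lemma is the superdiffusive bound. It rests on the fact that the larger
of two independent displacements has a positive mean.

\begin{lemma}\label{l:super}
W.o.p., $r_{m^8}\ge m^6/2$.
\end{lemma}

\begin{proof}
Let $s_i:=im^4$ for $0\le i\le m^4$, and let $y_0:=0$. At time $s_i$, select the
two rightmost particles in $(-\infty,y_i]$, breaking ties by a numbering fixed
at time $0$. Let $\xi_i$ be the larger of their displacements between times
$s_i$ and $s_{i+1}$, and put $y_{i+1}:=y_i-m+\xi_i$.

The selection depends only on the past, so the $\xi_i$ are i.i.d. Each moment of
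$\xi_i/m^2$ is bounded uniformly in $m$. The mean of $\xi_i/m^2$ converges to
that of the maximum of two independent $\mathcal N(0,2)$ variables, which is
$\sqrt{2/\pi}>1/2$. Since $\|\sum_{i<m^4}(\xi_i-\E\xi_i)\|_p\le C_pm^4$, we have
w.o.p.
\[
y_{m^4}\ge m^6/2\qquad\text{and}\qquad\max_i|y_i|\le m^7.
\]
The occupation numbers at time $s_i$ are i.i.d.\ Poisson. By a union bound,
w.o.p.\ every interval $[y-m,y]$ with $|y|\le m^7$ holds at least two particles
at every time $s_i$.

On these events, we check by induction that all particles in $(-\infty,y_i]$ are
red at time $s_i$. This holds for $i=0$. If it holds for $i$, then the two
selected particles are red and lie in $[y_i-m,y_i]$. Hence
$r_{s_{i+1}}\ge y_{i+1}$, and the claim holds for $i+1$. In particular,
$r_{m^8}\ge y_{m^4}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:regular}]
Property (R1) follows from Lemma~\ref{l:walks}, because
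$2m\sqrt{1+h}\le m^5+\alpha(1+h)$ for $h\ge0$.

By Lemmas \ref{l:crude} and~\ref{l:super}, shift invariance and a union bound,
w.o.p.\ all integers $|y|\le n^3$ and $0\le j\le2n$ satisfy
\begin{equation}\label{e:blocks}
\sup_{u\in[j,j+1]}|r^{y,j}_u-y|\le m,\qquad r^{y,j}_{j+m^8}\ge y+2\alpha m^8.
\end{equation}
Let $f=r^{x,s}$ be as in (R2). Then $|f_s-x|\le m$. By monotonicity, $f$
coincides with $r^{f_j,j}$ after each integer time $j\ge s$. By induction on
$j$, it stays in $[-n^3,n^3]$ up to time $2n$, and $|f_u-f_t|\le m(u-t+3)$. This
gives the upper bound in (R2).

For the lower bound, cut $[\lfloor t\rfloor,u]$ into intervals of length $m^8$
and a shorter remainder. Then \eqref{e:blocks} gives, for large $m$,
\[
f_u-f_t\ge-m+2\alpha(u-t-m^8)-m(m^8+3)\ge2\alpha(u-t)-d.\qedhere
\]
\end{proof}

\subsection{Positivity of the variance: Proof of Proposition~\ref{p:sigma}}
\label{ss:sigma}

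Suppose that $\sigma=0$. By \eqref{e:meanvar}, we then have
$\|r_n-vn\|_2\le Cn^{1/10}$. Let $\P_\lambda$ be the law of the system with all
jump rates multiplied by $\lambda$. Under $\P_\lambda$, the front has the law of
$(r_{\lambda t})_{t\ge0}$ under $\P$. Put $h:=\lceil n^{1/8}\rceil$ and
$\delta:=h/n$. Since $v>0$ and $h\gg n^{1/10}$, Chebyshev's inequality gives
\begin{equation}\label{e:detect}
\P_1(r_n\le vn+vh/2)\to1,\qquad\P_{1+\delta}(r_n\le vn+vh/2)\to0.
\end{equation}
We show that the front sees too little of each path to tell the two rates apart.

\subsubsection{Step 1: Each particle matters only during a short window}

Let $W:=n^{2/3}$. To a particle started at $x$, assign the deterministic time
window
\[
I_x:=\{t\in[0,n]:\ |x-vt|\le3W\}.
\]
It has length at most $6W/v$, and it is nonempty for $O(n)$ sites $x$. Define
$\hat r$ on $[0,n]$ by the rule (F), started from $(0,0)$, with each particle
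taken into account only during its window. (Set $\hat r\equiv0$ if this leaves
no starting site.) Then
\[
E:=\{\hat r_n\le vn+vh/2\}
\]
depends only on the starting points and on the restrictions of the paths to
their windows.

Under both $\P_1$ and $\P_{1+\delta}$, two events have probability tending to
one. First, $|r_t-vt|\le W$ for all $t\le n$, by Proposition~\ref{p:clt} and
$h\ll W$. Second, every path that visits $[-n^3,n^3]$ by time $n$ stays within
$W$ of its starting point up to time $n$, by Lemma~\ref{l:walks}. On these
events, a particle started at $x$ can be on the site of the front at time
$t\le n$ only if $|x-vt|\le2W$. So $\hat r=r$ on $[0,n]$, as in
Lemma~\ref{l:basic}(b). By \eqref{e:detect},
\begin{equation}\label{e:gap}
\P_1(E)-\P_{1+\delta}(E)\to1.
\end{equation}

\subsubsection{Step 2: A bound of Cram\'er--Rao type}

Condition on the starting points, whose law does not depend on $\lambda$, and
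write $\P'_\lambda$ and $\E'_\lambda$ for the conditional law and expectation.
Let $[a_i,b_i]$, $1\le i\le N$, be the windows of the particles whose window is
nonempty. Let $J_i$ be the number of jumps of particle $i$ up to time $b_i$. The
law of its path on $[0,b_i]$ has density $\lambda^{J_i}e^{-2(\lambda-1)b_i}$
with respect to the case $\lambda=1$. Hence
\begin{equation}\label{e:score}
\lambda\,\partial_\lambda\P'_\lambda(E)
=\E'_\lambda\Bigl[\un_E\sum_{i=1}^N(J_i-2\lambda b_i)\Bigr].
\end{equation}

The jumps made before the window affect $E$ only through the position at time
$a_i$, and we use this to reduce the variance of the sum. Write
$J_i=J_i^++J_i^-+J_i^0$, where $J_i^\pm$ count the jumps to the right and to the
left up to time $a_i$, and $J_i^0$ counts the jumps in the window. These three
variables are independent and Poisson, and $J_i^\pm$ have mean
$\theta_i:=\lambda a_i$. Then
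\[
J_i-2\lambda b_i=S_i+\frac{J_i^+J_i^--\theta_i^2}{\theta_i},\qquad
S_i:=J_i^0-2\lambda(b_i-a_i)-\frac{(J_i^+-\theta_i)(J_i^--\theta_i)}{\theta_i},
\]
where both fractions are read as $0$ if $a_i=0$. A Poisson variable $J$ with
mean $\theta$ satisfies $\E[J\varphi(J)]=\theta\,\E[\varphi(J+1)]$ for bounded
$\varphi$. Applying this twice gives
\[
\E'_\lambda\bigl[J_i^+J_i^-\,\varphi(J_i^+-J_i^-)\bigr]
=\theta_i^2\,\E'_\lambda\bigl[\varphi(J_i^+-J_i^-)\bigr].
\]
Now $\un_E$ is a function of $J_i^+-J_i^-$ and of variables independent of
$(J_i^+,J_i^-)$. So we may replace $J_i-2\lambda b_i$ by $S_i$ in
\eqref{e:score}. The $S_i$ are independent and centered, with variance at most
$1+2\lambda(b_i-a_i)$. By the Cauchy--Schwarz inequality,
\[
|\partial_\lambda\P'_\lambda(E)|\le C\sqrt{NW},\qquad1\le\lambda\le2.
\]

\subsubsection{Conclusion}

Integrate over $\lambda\in[1,1+\delta]$ and average over the starting points.
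Since $\E N\le Cn$, we get
\[
|\P_1(E)-\P_{1+\delta}(E)|\le C\delta\sqrt{nW}\le Cn^{-7/8+5/6}=Cn^{-1/24}.
\]
This contradicts \eqref{e:gap}. So $\sigma>0$, and the proof of
Theorem~\ref{t:main} is complete.\qed

\section{Extension to the remanent model}\label{s:extension}

We now prove Theorem~\ref{t:rem}. Let $D_B=2$ and $\gamma:=D_R/D_B\ge1$. We use
the construction by time change of \cite[Section~5]{BR}, in which $r_0=0$. For a
path $w$ and $\tau\in[0,\infty]$, let
\[
w^\tau(u):=w\bigl(u+(\gamma-1)(u-\tau)_+\bigr)
\]
be the path run $\gamma$ times faster after time $\tau$. In this section,
$f=r^{x,s}$ denotes the remanent front. It starts from $x$ at time $s$, steps
right when a particle jumps from its site to the right, and never steps left.
The particle $w\in\Psi$ turns red at time
$\tau_w(f):=\inf\{u\ge s:\ w(u)\le f_u\}$, and its trajectory is
$w^{\tau_w(f)}$.

Shift invariance is unchanged. Lemma~\ref{l:basic}(b) holds with the same proof,
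with $w^{\tau_w(f)}$ in place of $w$. So does Lemma~\ref{l:crude}: the stopped
process now has jump rate at most $\gamma\sqrt m$, and we count the paths that
visit a site by time $\gamma T$. Lemma~\ref{l:basic}(a) is replaced by the
following statement, whose first part is also noted in \cite{BR}.

\begin{lemma}\label{l:rem}
Let $g$ be a remanent front started at or before the integer time $t$.
\begin{enumerate}
\item[(a)] The single-rate front started from $(g_t,t)$ never exceeds $g$.
\item[(b)] Let $f$ be a remanent front with $f_t\le g_t$. If $f$ later exceeds
$g$, then the particle $w$ whose jump first makes it do so has $\tau_w(f)<t$. In
particular, $r^{y,t}\le g$ on $[t,\infty)$ whenever $y\le g_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be the front in (a) or in (b). Suppose that it first exceeds $g$ at time
$u>t$, through a jump of a particle $w$ that turned red for $f$ at a time
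$\tau\ge t$. (In (a), $\tau\ge t$ is automatic.) Then
$w(\tau)\le f_\tau\le g_\tau$, so $\tau':=\tau_w(g)\le\tau$. In the system with
front $g$, the particle has by time $u$ visited, while red, all the sites $w(z)$
with
\[
z\in[\tau',\tau'+\gamma(u-\tau')]\supset[\tau,\tau+\gamma(u-\tau)].
\]
The inclusion holds because $\gamma\ge1$. So $w(u)\le g_u$ and
$w^\tau(u)\le g_u$. One of these two positions is $f_u$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rem}]
We go through the three parts of the proof of Theorem~\ref{t:main}.

\emph{Regularity.} We now require (R1) for all the paths $w^\tau$, with $w$ in
the configuration and $\tau\in[0,\infty]$. This holds w.o.p.\ by
Lemma~\ref{l:walks} with $A=2\gamma$, since
$2m\sqrt{1+\gamma h}\le\gamma m^5+\alpha(1+h)$. By Lemma~\ref{l:rem}(a),
Lemma~\ref{l:super} holds for the remanent front. So \eqref{e:blocks} holds
w.o.p.

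Let $f$ be as in (R2), and let $j\in[s,2n)$ be an integer. A particle that is
red before time $j$ is in $(-\infty,f_j]$ at time $j$. By (R1), it cannot pass
$f_j+2d$ by time $j+1$. So Lemma~\ref{l:rem}(b) gives $f\le r^{f_j+2d,j}$ on
$[j,j+1]$. By induction on $j$, the front stays in $[-2n^2,2n^2]$ and
$f_{j+1}-f_j\le2d+m$. Lemma~\ref{l:rem}(b) also gives $f\ge r^{f_j,j}$, whence
$f_{j+m^8}-f_j\ge2\alpha m^8$. As $f$ is nondecreasing, these two bounds imply
(R2). This proves Proposition~\ref{p:regular}.

\emph{Independent increments.} Two points of Section~\ref{ss:sandwich} have to
be checked. The first is \eqref{e:enclose}. Its lower bound is
Lemma~\ref{l:rem}(b). By the same lemma, $r$ can first exceed $f^+$ at a time
$u\le2n$ only through a particle that was red before time $t'$. By (R1), (R2)
and $y^+\ge r_{t'}+3d$, the position of this particle at time $u$ is at most
\[
r_{t'}+d+\alpha(u-t')\le f^+_u,
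\]
so this does not happen.

The second point is \eqref{e:slow}, which is now needed for $w^\tau$ with
$\tau=\tau_w(f^\pm)$. As $\tau\ge t'$, this path agrees with $w$ on $[0,t]$, so
it belongs to $A_Q$. It is covered by (R1), so \eqref{e:slow} holds for it. This
proves Theorem~\ref{t:indep}, and Section~\ref{ss:clt} then gives
Proposition~\ref{p:clt}.

\emph{Positivity of the variance.} In Section~\ref{ss:sigma}, define $\hat r$ by
the remanent dynamics in which a particle $w$ with window $[a,b]$ is introduced
at time $a$, as a blue particle at $w(a)$, and is removed after time $b$. Then
$\hat r$ uses $w$ only on $[a,a+\gamma(b-a)]$. By Lemma~\ref{l:walks}, we may
require in Step~1 that the paths stay within $W$ of their starting points up to
time $\gamma n$. On the two events of Step~1, a particle with a nonempty window
is then blue before that window, and no particle is on the site of the front
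outside its window. So $\hat r=r$ on $[0,n]$, and \eqref{e:gap} holds. Step~2
applies to the windows $[a,a+\gamma(b-a)]$, whose lengths are still $O(W)$. This
proves Proposition~\ref{p:sigma}, and with it Theorem~\ref{t:rem}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABHS} W.~S. Arcanjo, R. Baldasso, M.~R. Hil\'ario and R.~S. dos Santos.
Law of large numbers for ballistic random walks in dynamic random environments
under lateral decoupling. arXiv:2205.00282.

\bibitem{BR} J. B\'erard and A. Ram\'irez. Fluctuations of the front in a
one-dimensional model for the spread of an infection. \emph{Ann. Probab.}
\textbf{44} (2016) 2770--2816.

\bibitem{BP} I. Berkes and W. Philipp. Approximation theorems for independent
and weakly dependent random vectors. \emph{Ann. Probab.} \textbf{7} (1979)
29--54.

\bibitem{BHSST} O. Blondel, M.~R. Hil\'ario, R.~S. dos Santos, V. Sidoravicius
and A. Teixeira. Random walk on random walks: higher dimensions.
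arXiv:1709.01253.

\bibitem{CSS} S. Cambanis, G. Simons and W. Stout. Inequalities for $Ek(X,Y)$
when the marginals are fixed. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{36}
(1976) 285--294.

\bibitem{Cha} S. Chatterjee. A general method for lower bounds on fluctuations
of random variables. arXiv:1706.04290.

\bibitem{CQR} F. Comets, J. Quastel and A.~F. Ram\'irez. Fluctuations of the
front in a one dimensional model of $X+Y\to2X$. \emph{Trans. Amer. Math. Soc.}
\textbf{361} (2009) 6165--6189.

\bibitem{DS} D. Dauvergne and A. Sly. Spread of infections in a heterogeneous
moving population. arXiv:2105.11947.

\bibitem{Hy} D.~H. Hyers. On the stability of the linear functional equation.
\emph{Proc. Natl. Acad. Sci. USA} \textbf{27} (1941) 222--224.

\bibitem{KS1} H. Kesten and V. Sidoravicius. The spread of a rumor or infection
in a moving population. \emph{Ann. Probab.} \textbf{33} (2005) 2402--2462.

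\bibitem{KS2} H. Kesten and V. Sidoravicius. A shape theorem for the spread of
an infection. \emph{Ann. of Math.} \textbf{167} (2008) 701--766.

\bibitem{MS} P. Mathieu and A. Sisto. Deviation inequalities for random walks.
\emph{Duke Math. J.} \textbf{169} (2020) 961--1036.

\bibitem{Pan} D. Panja. Effects of fluctuations on propagating fronts.
\emph{Phys. Rep.} \textbf{393} (2004) 87--174.

\bibitem{Sly} A. Sly. On one-dimensional multi-particle diffusion limited
aggregation. In \emph{In and Out of Equilibrium 3: Celebrating Vladas
Sidoravicius}, 755--774. Birkh\"auser, 2021.

\end{thebibliography}

\end{document}
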